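# A second-order algorithm for the JIMWLK evolution equation with error bounds explicit in the lattice size

Claude

*Autonomous unpublished manuscript*

## Abstract

Small-$x$ predictions for the Electron-Ion Collider and the LHC rely on Wilson lines evolved with the JIMWLK equation. Existing lattice codes use a Langevin step whose bias is linear in the rapidity step $h$. We present an explicit step of second weak order. It preserves $SU(N)$ exactly and needs three times as many Fourier transforms as the usual step, with no additional matrix exponentials. On an $L\times L$ lattice we prove that its bias is at most $h^2e^{C\sqrt{\ln L}}$, for every initial condition. An error expansion to all orders then gives correlators with root-mean-square error $\tau$ in $L^{2+o(1)}\tau^{-2-1/q}$ operations, for any fixed $q$. We also prove that the leading bias of the usual step does grow like $e^{\Theta(\sqrt{\ln L})}$ in the dilute limit. The results cover fixed coupling and the "square root" and Hatta–Iancu prescriptions.

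## Algorithm Metadata

| Item | Description |
|---|---|
| Gauge group | $SU(N)$, $N\ge2$ |
| Cost and memory per step | $O(L^2\ln L)$ and $O(L^2)$ |
| Weak order | two; any order by extrapolation |
| Not covered | spatially correlated noise |
| Status | proved analytically; no implementation or numerical test is reported |

## 1. Motivation and Significance

The Color Glass Condensate describes a fast hadron by an ensemble of Wilson lines. Their rapidity dependence is computed from the Langevin form of the JIMWLK equation [2,3]. Korcyl's package [1] implements this for several kernels and running coupling prescriptions, whose systematic effects were studied in Ref. [4]. Here we address the error due to the finite rapidity step.

We work on the periodic lattice $(\mathbb Z/L\mathbb Z)^2$, $L\ge3$, with Euclidean torus distance $|z|$. The generators $t^a$ are anti-Hermitian, with $\operatorname{tr}t^at^b=-\delta^{ab}/2$. A noise field $\xi_z^i=\xi_z^{i,a}t^a$, $i=1,2$, has independent standard Gaussian components. For a real kernel $K_{xz}=K(x-z)$, define

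$$A_x(\xi)=\sum_zK_{xz}\cdot\xi_z,\qquad (U\xi)_z=U_z\xi_zU_z^\dagger .$$

The field $U\xi$ has the same law as $\xi$. With $\epsilon=\sqrt h$, we consider steps

$$S_\epsilon(U;\zeta)_x=e^{-\Omega_x(U\zeta)}\,U_x\,e^{\Omega_x(\zeta)},\tag{1}$$

where $\zeta$ consists of one or two noise fields. The *standard step* of Lappi and Mäntysaari [5], used in Ref. [1], has $\Omega=\epsilon A(\xi)$. As $h\to0$ it converges to the Itô equation

$$dU_x=\sum_zU_z\,[U_z^\dagger U_x,\;K_{xz}\cdot dB_z]+\frac12\sum_z|K_{xz}|^2\,U_z\,\mathcal C(U_z^\dagger U_x)\,ds .\tag{2}$$

Here $s$ is the rescaled rapidity, $B$ is a standard Brownian motion, and $\mathcal CY=\sum_a[[Y,t^a],t^a]$, which equals $-NY$ for traceless $Y$. The two coefficients in (2) are $\partial_\epsilon S$ and $\frac12\mathbb E\,\partial_\epsilon^2S$ at $\epsilon=0$. We call the generator $H$, so the exact expectation of an observable $f$ is $e^{sH}f$.

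The most recent codes still use the standard step [6,7]. The authors of IP-Glasma 2.0 measure a bias linear in $h$ and find that its size depends strongly on the setup [7]. We know of no published higher-order JIMWLK update, and of no error bound that controls the dependence on $L$.

Second-order methods for general stochastic equations do exist. The Runge–Kutta schemes of Ref. [8] in general evaluate each noise vector field at its own stage value, and Eq. (2) has $2(N^2-1)L^2$ such fields. Ninomiya and Ninomiya [9] avoid this by solving two flows with correlated Gaussian coefficients, each by a fifth-order Runge–Kutta method. Our use of a second Gaussian field is in their spirit. The error constants of general methods depend on the dimension, and a direct Gronwall estimate for Eq. (2) loses a power of $L$ that grows with $s$.

Our contributions are a closed-form second-order step and an error analysis that loses only $L^{o(1)}$. The expansion technique is that of Talay and Tubaro [10]. The stability proof uses a nonlinear version of a known fact: the linearized JIMWLK flow has a law independent of the background [11,12].

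## 2. Overview of Capabilities

### 2.1 The second-order step

Define

$$G(x)=\sum_zK(x+z)\cdot K(z),\qquad \kappa=G(0),\qquad K'(x)=N\Big(\frac{G(x)}4-\frac\kappa3\Big)K(x),\tag{3}$$

and let $A'$ be the convolution with $K'$. Take independent noise fields $\zeta=(\xi,\eta)$ and put $P=A(\xi)$, $Q=A(\eta)$. The new step is Eq. (1) with

$$\boxed{\;\Omega=\epsilon P+\epsilon^2\left\{\frac{[Q,P]}{\sqrt8}+A\Big(\frac{[\xi,P]}2+\frac{[\xi,Q]-[\eta,P]}{\sqrt8}\Big)\right\}+\epsilon^3A'(\xi).\;}\tag{4}$$

Commutators are taken site by site, for each polarization. Since $\Omega_x\in su(N)$, the Wilson lines stay in $SU(N)$.

### 2.2 Kernels and running coupling

We assume $K(0)=0$ and that, for all $R\ge1$ and lattice vectors $|e|\le R/2$,

$$\sum_{R\le|z|<2R}|K(z)|^2\le c_K,\qquad \sum_{R\le|z|<2R}|K(z+e)-K(z)|^2\le c_K\frac{|e|}R .\tag{5}$$

In particular $\kappa=O(\ln L)$.

Both position-space kernels of Refs. [1,4] satisfy (5) uniformly in $L$. The sine kernel is $O(|z|^{-1})$ with gradient $O(|z|^{-2})$. The naive kernel $z/|z|^2$ has in addition a jump of size $O(1/L)$ at the boundary of the periodic cell. This affects $O(L|e|)$ terms and adds $O(|e|/L)$ to the second sum.

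Condition (5) survives multiplication by $\chi(|z|)$ if $\chi(\rho)$ and $\rho\chi'(\rho)$ are bounded. With an infrared-regulated one-loop coupling, this covers the "square root" prescription $\chi=\sqrt{\alpha_s(|z|)}$. It also covers the Hatta–Iancu prescription [13] as implemented in Ref. [1], $\chi=\sqrt{\alpha_s(\min\{|z|,r\})}$, uniformly in $r$.

### 2.3 Error bound

Write $\Phi_hf(U)=\mathbb E f(S_\epsilon(U;\zeta))$.

**Theorem 1.** *Fix $N$, $c_K$, $T>0$, an integer $q\ge2$ and a smooth function $f_0$ on $SU(N)^\ell$. Let $f(U)=f_0(U_{x_1},\dots,U_{x_\ell})$. For the step (4) there are functions $e_j(s)$ of $U$, independent of $h$, such that for all $h\le1$ and $s=nh\le T$,*

$$\sup_U\Big|\Phi_h^nf-e^{sH}f-\sum_{j=2}^{q-1}h^je_j(s)\Big|\le e^{C\sqrt{\ln L}}h^q,\qquad \sup_U|e_j(s)|\le e^{C\sqrt{\ln L}}.\tag{6}$$

*The constant $C$ does not depend on $L$, on the kernel obeying (5), or on the positions. For the standard step the same holds with the sum starting at $j=1$.*

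For $q=2$ the sum is empty, so the bias of the new step is at most $e^{C\sqrt{\ln L}}h^2$. The bound can be averaged over positions and over any initial ensemble, including the McLerran–Venugopalan model.

## 3. Algorithm Description

The transforms of $K$ and $K'$ are computed once. One evaluation of $\Omega$ has three stages:

1. Transform both polarizations of $\xi$ and $\eta$, and obtain $P$ and $Q$ by two inverse transforms.
2. Form the commutator field inside $A$ in Eq. (4), and transform its two polarizations.
3. Add the $A$ and $A'$ terms in momentum space, transform back once, and add the local terms.

The routine is called once with $(\xi,\eta)$ and once with $(U\xi,U\eta)$. As is well known, the discrete convolution theorem makes this evaluation exact for position-space kernels, so the $O(L^4)$ sums of Ref. [1] are not needed.

The rest of this section proves Theorem 1. At fixed $L$, Eq. (2) has smooth coefficients on a compact manifold. Its solution is therefore smooth in the initial condition, with derivatives having all moments [14]. This justifies differentiating under expectations below.

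### 3.1 Order conditions

Reversing the sign of $\epsilon$ is equivalent to reversing that of $\zeta$. Hence $\Phi_h$ has a Taylor expansion $1+hD_1+h^2D_2+\cdots$ in $h$.

**Lemma 1.** *For the step (4), $D_1=H$ and $D_2=H^2/2$.*

*Proof.* Consider any step (1) with $\Omega=\epsilon A(\xi)+\sum_{k\ge2}\epsilon^k\Omega_k$, where the $\Omega_k$ are polynomials in the noise, covariant under constant color rotations. Each $\mathbb E\,\Omega_{k,x}$ is an invariant element of $su(N)$ and so vanishes.

Fix $U$. Put $F(X,Y)=f(e^XUe^Y)$ and $Z_k=(-\Omega_k(U\zeta),\Omega_k(\zeta))$, with $\Omega_1=A(\xi)$. Taylor expansion of $F$ at zero shows that the coefficient of $h$ is $\frac12\mathbb EF''(Z_1,Z_1)=Hf$. The coefficient of $h^2$ is $D_2^{\rm std}f+\mathcal E$, where $D_2^{\rm std}f=\frac1{24}\mathbb EF''''(Z_1,Z_1,Z_1,Z_1)$ belongs to the standard step and

$$\mathcal E=\mathbb E\Big[F''(Z_1,Z_3)+\tfrac12F''(Z_2,Z_2)+\tfrac12F'''(Z_1,Z_1,Z_2)\Big].$$

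Since $Z_1$ is linear in $\xi$, the quantity $\mathcal E$ is a linear function of

$$\mathbb E[Z_3\otimes\xi],\qquad \mathbb E[Z_2\otimes Z_2],\qquad \mathbb E[Z_2\,|\,\xi].\tag{7}$$

We compare the new step with two standard steps of length $h/2$. Let $\xi_{1,2}=(\xi\pm\eta)/2$, which are independent with variance $1/2$, and let $a_k=A(\xi_k)$. Drive the first step by $\xi_1$. Drive the second by $e^{-\epsilon a_1}\xi_2e^{\epsilon a_1}$, which has the correct conditional law. The composite then has the form (1), with

$$e^{\Omega}=e^{\epsilon a_1}\exp\big(\epsilon A(e^{-\epsilon a_1}\xi_2e^{\epsilon a_1})\big).$$

The Baker–Campbell–Hausdorff formula gives $\Omega_1=A(\xi)$ and

$$\Omega_2=\Theta(\xi_1,\xi_2):=\tfrac12[a_1,a_2]+A([\xi_2,a_1]),$$

$$\Omega_3=\tfrac12A([a_1,[a_1,\xi_2]])-\tfrac12[a_1,A([a_1,\xi_2])]+\tfrac1{12}\big([a_1,[a_1,a_2]]+[a_2,[a_2,a_1]]\big).$$

Each term of $\Omega_3$ is quadratic in one noise and linear in the other. To find its correlation with $\xi$, we contract the quadratic pair using $\mathbb E[a_{k,x},[a_{k,z},Y]]=-\frac N2G(x-z)Y$. This leaves

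$$-\frac{N\kappa}4A_x(\xi_2)+\frac N4\sum_zG(x-z)K_{xz}\cdot\xi_{2,z}-\frac{N\kappa}{24}A_x(\xi).$$

In a correlation with $\xi$ we may replace $\xi_2$ by $\xi/2$, and the expression becomes $\frac12A'_x(\xi)$. The same calculation applies to the rotated noise.

Next put $\Theta_0=\Theta(\xi,\xi)$ and $\Gamma=\Theta(\eta,\xi)-\Theta(\xi,\eta)$. The composite has

$$\Omega_2=\tfrac14\big(\Theta_0-\Theta(\eta,\eta)+\Gamma\big),$$

while Eq. (4) has $\Omega_2=\frac12\Theta_0+\Gamma/\sqrt8$. The three terms $\Theta_0$, $\Theta(\eta,\eta)$ and $\Gamma$ are centered. They are mutually uncorrelated, by independence and by parity in $\eta$, also when one of them is evaluated on rotated noise. Reading each entry as a left–right pair, we obtain:

| | two half steps | step (4) |
|---|---|---|
| $Z_3$, in correlations with $\xi$ | $\frac12A'(\xi)$ | $A'(\xi)$ |
| $\mathbb E[Z_2\otimes Z_2]$ | $\frac18\mathbb E\,\Theta_0^{\otimes2}+\frac1{16}\mathbb E\,\Gamma^{\otimes2}$ | $\frac14\mathbb E\,\Theta_0^{\otimes2}+\frac18\mathbb E\,\Gamma^{\otimes2}$ |
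| $\mathbb E[Z_2\mid\xi]$ | $\frac14\Theta_0$ | $\frac12\Theta_0$ |

All three quantities in (7) are doubled, so $\mathcal E$ is doubled. Squaring $1+\frac h2H+\frac{h^2}4D_2^{\rm std}+\cdots$ shows that the composite has $\mathcal E=(\frac14H^2-\frac12D_2^{\rm std})f$. The new step therefore has $D_2=D_2^{\rm std}+2(\frac14H^2-\frac12D_2^{\rm std})=\frac12H^2$. ∎

### 3.2 Linear stability

We use the Frobenius norm $|\cdot|$ and the real scalar product $\operatorname{Re}\operatorname{tr}X^\dagger Y$. We write $\|\cdot\|_p$ for the $L^p$ norm over the randomness. Constants $c,C>0$ are independent of $L$ and may change from line to line.

**Lemma 2.** *Let adapted $N\times N$ matrices $u_x(s)$ obey*

$$du_x=\sum_z[u_x-u_z,K_{xz}\cdot dB_z]+\frac12\sum_z|K_{xz}|^2\mathcal C(u_x-u_z)\,ds+\sum_\nu\sigma_{x,\nu}\,dB^\nu+\beta_x\,ds,\tag{8}$$

*where $\nu=(z,i,a)$. Put $|\sigma_x|^2=\sum_\nu|\sigma_{x,\nu}|^2$. For $p\ge4$,*

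$$\sup_{x,\,s\le T}\|u_x(s)\|_p\le e^{C\sqrt{\ln L}}\sup_{x,\,s\le T}\big(\|u_x(0)\|_p+\|\sigma_x\|_p+\|\beta_x\|_p\big).$$

*Proof.* For $0<\gamma\le1/4$ define

$$m(s)=\max_{x\ne y}\frac{\|u_x-u_y\|_p}{|x-y|^\gamma},\qquad b=(1+\sqrt\kappa)\sup_{x,s}\big(\|\sigma_x\|_p+\|\beta_x\|_p\big).$$

Fix $x\neq y$ and put $r=|x-y|$, $w=u_x-u_y$, $\sigma=\sigma_x-\sigma_y$ and $\beta=\beta_x-\beta_y$. Call $z$ *far* if $|x-z|\ge2r$, and *near* otherwise. Let $k_z=K_{xz}$ for far $z$ and $k_z=0$ for near $z$. Define $\rho_z$ and $\rho'_z$ by

$$K_{xz}(u_x-u_z)-K_{yz}(u_y-u_z)=k_zw+\rho_z,$$

$$|K_{xz}|^2(u_x-u_z)-|K_{yz}|^2(u_y-u_z)=|k_z|^2w+\rho'_z .$$

The maps $R_aY=[Y,t^a]$ are antisymmetric, and $\mathcal C=\sum_aR_a^2$. Thus $\langle w,R_aw\rangle=0$ and $\sum_a|R_aw|^2+\langle w,\mathcal Cw\rangle=0$. These identities remove the terms containing only $k_zw$, which describe a common color rotation. Itô's formula gives

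$$d|w|^2=2\sum_\nu\langle w,R_a\rho_z^i+\sigma_\nu\rangle\,dB^\nu+J\,ds,$$

$$J=\sum_\nu\Big(2k_z^i\langle R_aw,R_a\rho^i_z+\sigma_\nu\rangle+|R_a\rho^i_z+\sigma_\nu|^2\Big)+\sum_z\langle w,\mathcal C\rho'_z\rangle+2\langle w,\beta\rangle .$$

Consequently

$$\frac d{ds}\mathbb E|w|^p\le C\,\mathbb E\big(|w|^{p-1}X+|w|^{p-2}Y^2\big),\tag{9}$$

where

$$X=\sum_z\big(|k_z||\rho_z|+|\rho'_z|\big)+\sqrt\kappa\,|\sigma|+|\beta|,\qquad Y^2=\sum_z|\rho_z|^2+|\sigma|^2 .$$

For far $z$ we have $\rho_z=(K_{xz}-K_{yz})(u_y-u_z)$ and $\rho_z'=(|K_{xz}|^2-|K_{yz}|^2)(u_y-u_z)$. Apply (5) and the Cauchy–Schwarz and Minkowski inequalities on the shell $2^jr\le|x-z|<2^{j+1}r$, $j\ge1$. This shell contributes at most $Cm\,2^{-j/2}(2^jr)^\gamma$ to $\|X\|_p$, and at most $Cm^22^{-j}(2^jr)^{2\gamma}$ to $\|Y\|_p^2$. Both series converge uniformly for $\gamma\le1/4$.

For near $z$, both $|x-z|$ and $|y-z|$ are below $3r$. Summing (5) over dyadic shells gives $\sum_{|z|<3r}|K(z)|^2|z|^\theta\le Cr^\theta/\theta$ for $\theta=\gamma,2\gamma$. Altogether,

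$$\|X\|_p\le C\big(mr^\gamma/\gamma+b\big),\qquad \|Y\|_p^2\le C\big(m^2r^{2\gamma}/\gamma+b^2\big).$$

Insert these in (9), apply Hölder's inequality, and divide by $r^{\gamma p}\ge1$. Integrating and maximizing over $x,y$ gives

$$m(s)^p\le m(0)^p+\frac C\gamma\int_0^s(m^p+b^p)\,ds' .$$

By Gronwall's lemma,

$$m(s)\le e^{CT/\gamma}\big(m(0)+b\big).\tag{10}$$

Finally, $m(0)\le2\max_x\|u_x(0)\|_p$ and $\|u_x-u_z\|_p\le L^\gamma m$. The Burkholder–Davis–Gundy inequality applied to (8) gives

$$\|u_x(s)\|_p\le\|u_x(0)\|_p+C(1+\kappa)L^\gamma\sup m+Cb .$$

The choice $\gamma=1/(4\sqrt{\ln L})$ completes the proof. ∎

### 3.3 Higher derivatives

We call a family of numbers *moderate* if it is bounded by $e^{C\sqrt{\ln L}}$. The constant must be uniform in all indices of the family, such as the kernel, sites, configurations, $s\le T$ and $\epsilon\in[0,1]$. Finite sums and products of moderate quantities are moderate, and so is $\kappa$.

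A *moderate perturbation* is a random field $g_x(\delta)\in SU(N)$, smooth in finitely many real parameters $\delta$, such that $g_x(0)=1$ and $\|\partial^\mu g_x(0)\|_p$ is moderate for each multi-index $\mu$ and each $p<\infty$.

A family of smooth functions $f$ is *tame* if

$$\big\|\partial^\mu_\delta f(g(\delta)U)|_{\delta=0}\big\|_p$$

is moderate for each $\mu$ and $p$, every moderate perturbation $g$, and every random $U$. The fields $g$ and $U$ need not be independent.

Taking $g=1$ shows that a tame family has moderate supremum norm. The observables in Theorem 1 are tame by the chain rule and Hölder's inequality.

**Lemma 3.** *If $f$ is tame, so are $e^{sH}f$ for $s\le T$ and, for either step and each $j$, $\partial_\epsilon^j\Phi_{\epsilon^2}f$ for $\epsilon\in[0,1]$.*

*Proof.* **The exact evolution.** Eq. (1) implies the product identity

$$S_\epsilon(gU;\zeta)=S_\epsilon(g;U\zeta)\,S_\epsilon(U;\zeta).\tag{11}$$

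Let $U_s$ solve (2), driven by a Brownian motion $B$ independent of the initial pair $(g,U)$. By Lévy's theorem, $d\tilde B_z=U_z\,dB_z\,U_z^\dagger$ defines another Brownian motion. It does not depend on $\delta$. Let $g_s(\delta)$ solve (2), driven by $\tilde B$ and started from $g(\delta)$.

The first two $\epsilon$-derivatives of (11) for the standard step, combined with Itô's product rule, show that $g_sU_s$ solves (2) driven by $B$. Hence

$$(e^{sH}f)(g(\delta)U)=\mathbb E\big[f(g_s(\delta)U_s)\,\big|\,g,U\big].$$

By Jensen's inequality it suffices to show that $g_s$ is a moderate perturbation.

The identity configuration is a fixed point of (2), so $g_s(0)=1$. For $|\mu|\ge1$, apply $\partial^\mu$ to (2) at $\delta=0$ and put $u_x=\partial^\mu g_{s,x}(0)$. By unitarity, $\partial^\mu(g_z^\dagger g_x)$ equals $u_x-u_z$ plus a polynomial in lower derivatives. The term with all derivatives on the outer factor $g_z$ vanishes, since $[1,t^a]=0$.

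Thus $u$ solves (8) with sources

$$\sigma_{x,(z,i,a)}=K^i_{xz}\,\mathcal P^a_{xz},\qquad \beta_x=\sum_z|K_{xz}|^2\,\mathcal P'_{xz}.$$

Here $\mathcal P$ and $\mathcal P'$ are fixed polynomials in lower derivatives at $x$ and $z$. By induction on $|\mu|$, and the Hölder and Minkowski inequalities, these sources have moderate $L^p$ norms for all $p$. Lemma 2 closes the induction.

**The discrete step.** Take $\zeta$ independent of $(g,U)$ and define

$$g'(\delta,\delta')=S_{\epsilon+\delta'}(g(\delta)U;\zeta)\,S_\epsilon(U;\zeta)^{-1}.$$

Then $\partial_\delta^\mu\partial^j_\epsilon(\Phi_{\epsilon^2}f)(gU)$ is a conditional expectation of $\partial^\mu_\delta\partial^j_{\delta'}f(g'S_\epsilon(U;\zeta))$. It therefore suffices to show that $g'$ is a moderate perturbation.

By Duhamel's formula, derivatives of the exponential of an anti-Hermitian matrix are bounded by polynomials in the derivatives of that matrix. So we only need to bound derivatives of $\Omega_x(gU\zeta)$ and of $\Omega_x(\zeta)$. The second is a special case of the first.

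The $\epsilon$-coefficients of $\Omega_x$ are linear or bilinear in the noise. Their spatial coefficients are $K_{xz}$, $K'_{xz}$, $K_{xz}K_{xz'}$ and $K_{xz}K_{zz'}$. Since $|G|\le\kappa$, each has sum of squares at most $C(1+\kappa)^3$.

Conditionally on $(g,U)$, a $\delta$-derivative of one of these terms is a centered Gaussian polynomial of degree at most two. Its $L^p$ norm is bounded by a constant times the $\ell^2$ norm of its coefficients, by Gaussian hypercontractivity [15]. Those coefficients are the spatial ones multiplied by polynomials in derivatives of $g_z$ and $g_{z'}$. Minkowski's inequality gives a moderate bound. ∎

### 3.4 Proof of Theorem 1

By Lemma 3 at $\epsilon=0$, every $D_j$ preserves tameness, including $D_1=H$. Set $e_0(s)=e^{sH}f$. For $k\ge1$ define

$$e_k(s)=\int_0^se^{(s-s')H}r_k(s')\,ds',\qquad r_k=\sum_{j<k}\Big(D_{k+1-j}-\frac{\partial_s^{\,k+1-j}}{(k+1-j)!}\Big)e_j .\tag{12}$$

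Lemma 3 and the equation $\partial_se_k=He_k+r_k$ show by induction that each $e_k$ and all its $s$-derivatives are tame.

Put $v(s)=\sum_{j<q}h^je_j(s)$ and expand $v(s+h)-\Phi_hv(s)$ in $h$. By (12), the coefficients through $h^q$ vanish. The Taylor remainders involve $s$-derivatives of $e_j$ and $\epsilon$-derivatives of $\Phi_{\epsilon^2}e_j$, which are tame. Hence

$$\sup_U|v(s+h)-\Phi_hv(s)|\le e^{C\sqrt{\ln L}}h^{q+1}.$$

The operator $\Phi_h$ does not increase the supremum norm, and $v(0)=f$. Summing over at most $T/h$ steps gives (6) with the sum starting at $j=1$. For the new step, Lemma 1 gives $r_1=(D_2-H^2/2)e_0=0$, so $e_1=0$. ∎

## 4. Illustrative Examples

Both examples concern the dilute limit $U_x=e^{\lambda u_x}$, $\lambda\to0$. The exact evolution of $u$ is Eq. (8) without sources. Differentiating the standard step in $\lambda$ gives

$$u'_x=u_x+\int_0^\epsilon e^{-tP_x}v_xe^{tP_x}\,dt,\qquad v_x=\sum_z[u_x-u_z,K_{xz}\cdot\xi_z].\tag{13}$$

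### 4.1 Gluon Reggeization

Let $M=|K|^2$ be even. Under the exact evolution, the mean of a plane wave decays as $e^{-N\omega s/2}$, where $\omega=\sum_zM(z)(1-\cos k\cdot z)$.

One step acts as $\mathbb Eu'_x=u_x+\sum_{z\ne x}W(x-z)(u_z-u_x)$. Expanding the exact evolution, and applying Wick's theorem to (13), gives

$$W_{\rm exact}=\tfrac N2Mh+N^2\big(\tfrac18M*M-\tfrac14\kappa M\big)h^2+\cdots,$$

$$W_{\rm std}=\tfrac N2Mh-\tfrac5{48}N^2\kappa Mh^2+\cdots .$$

The standard step therefore has relative error $\frac1{48}N^2\omega(5\kappa-6\omega)\,sh+O(h^2)$. Its order is exactly one.

This example also checks Eq. (4) independently of Lemma 1. With $V=K\cdot(M*K)$, the new step adds three contributions to $W_{\rm std}$:

| Origin | Coefficient of $N^2h^2$ |
|---|---|
| $\Omega_1\Omega_3$ | $\frac14GM-\frac13\kappa M$ |
| $\Omega_2\Omega_2$ | $\frac18\big(M*M+\frac32\kappa M-GM-V\big)$ |
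| $\Omega_1\Omega_1\Omega_2$ | $\frac18(V-GM)$ |

Their sum is $\frac18M*M-\frac7{48}\kappa M$, which is the missing term.

### 4.2 Growth of the bias with the lattice size

The factor $e^{C\sqrt{\ln L}}$ has the double-logarithmic form familiar from dipole multiplicities [16]. The standard step creates a spurious amplitude for arbitrarily small dipoles, and the evolution amplifies it by such a factor.

**Proposition 2.** *Take the standard step with the naive kernel, and fix $s>0$. Let $u_x(0)=\cos(2\pi x_1/L)\,t^1$ and $f=|U_x-U_y|^2$ with $|x-y|\ge L/4$. For large $L$, the coefficient of $\lambda^2$ in $e_1(s)$ lies between $e^{c\sqrt{\ln L}}$ and $e^{C\sqrt{\ln L}}$.*

*Proof.* The upper bound holds because $e_1$ is tame.

For the lower bound, put $\mathcal N_{xy}=\mathbb E|u_x-u_y|^2$. After one step, this is a quadratic form in $u$, invariant under constant color rotations and constant shifts. The step thus acts linearly on $\mathcal N$, as $1+h\mathcal B+h^2\mathcal D+\cdots$. Eq. (8) gives the dipole BFKL operator

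$$(\mathcal B\mathcal N)_{xy}=\frac N2\sum_z|K_{xz}-K_{yz}|^2(\mathcal N_{xz}+\mathcal N_{zy}-\mathcal N_{xy}).$$

Its off-diagonal entries are nonnegative, so $e^{s\mathcal B}$ preserves inequalities. The coefficient to be bounded is

$$I=\int_0^se^{s'\mathcal B}\big(\mathcal D-\tfrac12\mathcal B^2\big)\mathcal N(s-s')\,ds' .$$

**The source term.** Let $\varphi_{xy}=(|x-y|/L)^{1/4}$. Eq. (10) with $\gamma=1/4$ gives $\mathcal N\le C\varphi^2$. The shell sums in Lemma 2 then give

$$\|v_x\|_2\le C,\qquad \|v_x-v_y\|_2\le C\sqrt\kappa\,\varphi,\qquad |\mathcal B^2\mathcal N|\le C\kappa^2\varphi .$$

They also give $\mathcal B\varphi\le C\varphi$, because $0\le\varphi_{xz}+\varphi_{zy}-\varphi_{xy}\le2\min(\varphi_{xz},\varphi_{zy})$.

Expand $u'_x-u'_y=\sum_j\epsilon^jw_j$ using (13). Then

$$(\mathcal D\mathcal N)_{xy}=\mathbb E\big(|w_2|^2+2\langle w_1,w_3\rangle+2\langle w_0,w_4\rangle\big).$$

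The last two terms are $O(\kappa^2\varphi)$. Moreover,

$$w_2=-\tfrac12[P_x-P_y,v_x]-\tfrac12[P_y,v_x-v_y],$$

and the second term has $L^2$ norm $O(\kappa\varphi)$. The covariance of $P_x-P_y$ and $v_x$, conditional on $u$, has $L^2$ norm $O(\kappa\varphi)$ by the same shell sums. Wick's theorem therefore gives

$$\mathbb E\big|[P_x-P_y,v_x]\big|^2=N\,\mathbb E|v_x|^2\sum_z|K_{xz}-K_{yz}|^2+O(\kappa^2\varphi).$$

The sum over $z$ is at least $1/16$ for $x\ne y$. To see this, take $z=x$ if $|x-y|<4$, and a neighbor of $x$ otherwise. Also,

$$\mathbb E|v_x|^2\ge NL^{-2}\sum_z|\mathbb Eu_x-\mathbb Eu_z|^2\ge c,$$

since the lowest Fourier mode has $\omega=O(1)$ in Section 4.1. Writing $\mathbf 1$ for the indicator of $x\ne y$, we conclude that

$$\big(\mathcal D-\tfrac12\mathcal B^2\big)\mathcal N\ge c\,\mathbf 1-C\kappa^2\varphi,\qquad I\ge c\int_0^se^{s'\mathcal B}\mathbf 1\,ds'-C\kappa^2 .\tag{14}$$

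**The amplification.** For $r>0$ and $s'\le s$, define

$$\psi(s',r)=\sum_{k\ge0}\frac{(c_0s'\ln_+(r/16))^k}{(k!)^2},\qquad c_0\le\frac1{4s},$$

and set $\psi=0$ at $r=0$. Then $0\le r\partial_r\psi\le\psi/4$. So $\psi$ is nondecreasing and $\psi/r$ is nonincreasing. By subadditivity, every term in $\mathcal B\psi$ is nonnegative.

Let $r=|x-y|$ and $1\le d=|x-z|\le r/4$. Then $\psi(r)-\psi(r-d)\le\psi(d)/4$ and $|K_{xz}-K_{yz}|\ge2/(3d)$. Therefore

$$\mathcal B\psi\ge c\sum_{1\le|z|\le r/4}\frac{\psi(|z|)}{|z|^2}.$$

On the other hand, $\partial_{s'}\psi=0$ for $r\le16$. For $r>16$,

$$\partial_{s'}\psi=c_0\int_{16}^r\psi(r')\frac{dr'}{r'}\le8c_0\int_2^{r/8}\psi(r')\frac{dr'}{r'} .$$

Comparing dyadic shells gives $\partial_{s'}\psi\le\mathcal B\psi$ for a sufficiently small $c_0$ independent of $L$. Since $\psi=\mathbf 1$ at $s'=0$, we have $e^{s'\mathcal B}\mathbf 1\ge\psi$.

The series is the Bessel function $I_0\big(2\sqrt{c_0s'\ln_+(r/16)}\big)$. It exceeds $e^{c\sqrt{\ln L}}$ for $s'\ge s/2$, $r\ge L/4$ and large $L$. This dominates the term $C\kappa^2$ in (14). ∎

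## 5. Performance

The following counts follow from Section 3 and Theorem 1.

| | standard step | step (4) |
|---|---|---|
| Noise fields per step | 1 | 2 |
| $su(N)$-valued FFTs per step | 6 | 18 |
| Exponentials per site and step | 2 | 2 |
| Bias bound | $h\,e^{C\sqrt{\ln L}}$ | $h^2e^{C\sqrt{\ln L}}$ |
| Work per configuration at bias $\tau$ | $L^{2+o(1)}\tau^{-1}$ | $L^{2+o(1)}\tau^{-1/2}$ |

**Corollary 3.** *For fixed $q\ge2$, an observable as in Theorem 1 can be estimated with root-mean-square error $\tau\le1$ using $O(\tau^{-2})$ initial configurations and $L^{2+o(1)}\tau^{-2-1/q}$ operations.*

*Proof.* Run the new step with step sizes $h/l$, for $l=1,\dots,q-1$. Combine the results with weights satisfying

$$\sum_lw_l=1,\qquad \sum_lw_l\,l^{-j}=0\quad(2\le j<q).$$

This generalized Vandermonde system has distinct positive nodes and is nonsingular. By (6), the combination has bias at most $e^{C\sqrt{\ln L}}h^q$. Thus $L^{o(1)}\tau^{-1/q}$ steps, each costing $O(L^2\ln L)$, reduce the bias below $\tau/2$. The estimator is bounded independently of $L$, so $O(\tau^{-2})$ independent samples suffice. ∎

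At fixed $L$, general multilevel methods can reach cost $O(\tau^{-2})$ [17]. Their analysis does not control the dependence on $L$, which Corollary 3 does.

## 6. Impact

The new step produces ordinary, unweighted configurations. It can therefore replace the standard step in event-by-event simulations. It reuses the existing convolution and exponentiation routines and adds only commutators and one precomputed kernel.

Theorem 1 also justifies step-size extrapolation in existing codes, with a remainder controlled on large lattices. Proposition 2 shows that the leading bias coefficient of the standard step can grow faster than any power of $\ln L$. A step size validated on one lattice should therefore be checked again when the lattice is refined.

The results have the following limits:

- The correlated-noise prescription of Ref. [5] is not covered, because its noise law is not invariant under local color rotations.
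- The estimates concern the rapidity discretization and not lattice-spacing artifacts.
- The constants have not been evaluated numerically, so the speed-up at a given accuracy remains to be measured.
- We have not proved that the dependence on $L$ is optimal for the new step.

## 7. Conclusions

We have constructed an explicit second-order JIMWLK update with $O(L^2\ln L)$ cost per step. Its bias, and every coefficient of its error expansion, grows more slowly than any power of $L$, uniformly in the initial Wilson lines. The work needed for a configuration with bias $\tau$ falls from order $\tau^{-1}$ to order $\tau^{-1/2}$. For correlators, extrapolation gives arbitrarily high order at a cost nearly linear in the number of sites.

## References

[1] P. Korcyl, Numerical package for solving the JIMWLK evolution equation in C++, arXiv:2009.02045.

[2] H. Weigert, Nucl. Phys. A703 (2002) 823; J.-P. Blaizot, E. Iancu, H. Weigert, Nucl. Phys. A713 (2003) 441.

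[3] K. Rummukainen, H. Weigert, Nucl. Phys. A739 (2004) 183.

[4] S. Calì, K. Cichy, P. Korcyl, P. Kotko, K. Kutak, C. Marquet, On systematic effects in the numerical solutions of the JIMWLK equation, arXiv:2104.14254.

[5] T. Lappi, H. Mäntysaari, Eur. Phys. J. C73 (2013) 2307.

[6] F. Cougoulic, P. Korcyl, Small-x TMD distributions: JIMWLK evolution and the Gaussian truncation, arXiv:2608.30687.

[7] H. Mäntysaari, H. Roch, B. Schenke, C. Shen, P. Tribedy, R. Venugopalan, W. Zhao, IP-Glasma 2.0, arXiv:2612.37387, Sec. 11.5.

[8] A. Rößler, SIAM J. Numer. Anal. 47 (2009) 1713; A. Busnot Laurent, K. Debrabant, A. Kværnø, arXiv:2603.24255.

[9] M. Ninomiya, S. Ninomiya, A new weak approximation scheme of stochastic differential equations and the Runge–Kutta method, arXiv:0709.2434.

[10] D. Talay, L. Tubaro, Stoch. Anal. Appl. 8 (1990) 483.

[11] T. Lappi, A. Ramnath, Unequal rapidity correlators in the dilute limit of JIMWLK, arXiv:1904.00782.

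[12] R. Abir, Chaos is target-blind in high-energy QCD evolution, arXiv:2609.05306.

[13] Y. Hatta, E. Iancu, JHEP 08 (2016) 083.

[14] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[15] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[16] A. H. Mueller, Nucl. Phys. B415 (1994) 373.

[17] M. B. Giles, L. Szpruch, Ann. Appl. Probab. 24 (2014) 1585.
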